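\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\shc}{\mathscr{C}}
\newcommand{\shd}{\mathscr{D}}
\newcommand{\she}{\mathscr{E}}
\newcommand{\shh}{\mathscr{H}}
\newcommand{\shm}{\mathscr{M}}
\newcommand{\shn}{\mathscr{N}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\shq}{\mathscr{Q}}
\newcommand{\Ss}{\operatorname{SS}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rhom}{R\mathcal{H}om}
\newcommand{\ext}{\mathcal{E}xt}
\newcommand{\rsect}{R\Gamma}
\newcommand{\Dcoh}{D^b_{\rm coh}(\shd_X)}
\newcommand{\ol}{\overline}
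\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Graded microsupport and holomorphic solutions of complexes of D-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kashiwara, Monteiro Fernandes and Schapira computed the truncated
microsupport of the solution complex of a coherent $\shd$-module.
Their formula gives, near each covector, the lowest degree in which
propagation fails. We determine all the degrees in which it fails, for
every bounded complex of $\shd$-modules with coherent cohomology.
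The answer is expressed by the characteristic varieties of the cohomology
modules of the complex and of its dual. No smoothness, multiplicity or
regularity condition is assumed. The main step is a sharp microlocal
vanishing theorem in high degrees. We deduce a continuation theorem
in each single degree and a solvability theorem for microfunctions.
\end{abstract}

\section{Introduction}

Let $F$ be a bounded complex of sheaves on a manifold $X$, with cotangent
bundle $\pi\colon T^*X\to X$. The continuation of cohomology classes of $F$
across a boundary point $x$ of an open set $\{\phi<0\}$ is governed by the groups
\begin{equation}\label{eq:test}
H^k_{\{\phi\ge0\}}(F)_x,\qquad k\in\Z .
\end{equation}
The microsupport $\Ss(F)$ of Kashiwara and Schapira \cite{KS} is the closure
of the set of covectors $d\phi(x)$ for which one of these groups is non-zero.
When $X$ is a complex manifold of dimension $n$ and
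$F=\rhom_{\shd_X}(\shm,\sho_X)$ for a coherent $\shd_X$-module $\shm$,
it equals the characteristic variety $\Ch(\shm)$.

Some of the groups \eqref{eq:test} may vanish even at a characteristic
covector, as the extension theorems of Ebenfelt, Khavinson and Shapiro
\cite{EKS} show. To describe this, Kashiwara, Monteiro Fernandes and Schapira
\cite{KMS1} studied the truncated microsupport $\Ss_k(F)$, for which only the
degrees $\le k$ are tested. If $V\subset T^*X$ is a characteristic variety with
irreducible components $V_\alpha$, put $Y_\alpha=\pi(V_\alpha)$ and
\begin{equation}\label{eq:brackets}
V_{[l]}=\bigcup_{\codim Y_\alpha<l}V_\alpha\ \cup
\bigcup_{\codim Y_\alpha=l}T^*_{Y_\alpha}X,
\qquad
V^{[l]}=\bigcup_{\dim Y_\alpha\ge l}V_\alpha .
\end{equation}
Their main result \cite[Theorem 6.7]{KMS1} is
\begin{equation}\label{eq:KMS}
\Ss_k(F)=\Ch(\shm)_{[k]}\quad\text{for a coherent $\shd_X$-module $\shm$.}
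\end{equation}
In \cite{KMS2} the same authors proved a weak involutivity of $\Ss_k$ and
computed it for constructible sheaves. Martins and Monteiro Fernandes
\cite{MM} estimated it for inverse images and specializations, with
applications to real analytic and hyperfunction solutions.

These results concern the first degree in which \eqref{eq:test} can be
non-zero near a given covector. They give no information on the following
degrees. For instance, \eqref{eq:KMS} reduces to $\Ss(F)=\Ch(\shm)$ as soon
as $k\ge n$.

In this paper we treat each degree separately. We call \emph{graded
microsupport} the closure $\Ss^{(k)}(F)$ of the set of covectors $d\phi(x)$,
with $\phi$ of class $C^1$, for which the group \eqref{eq:test} of degree
exactly $k$ is non-zero. Thus $\Ss_k(F)=\bigcup_{j\le k}\Ss^{(j)}(F)$.
Let $\shm$ be any bounded complex of $\shd_X$-modules with coherent cohomology,
let $F$ be its solution complex and set $\shm^*=\rhom_{\shd_X}(\shm,\shd_X)$.
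We prove that for every integer $k$ (see Theorem \ref{th:main})
\begin{equation}\label{eq:main}
\Ss^{(k)}(F)=\bigcup_{j\le n-k}\Ch(H^j\shm)_{[k+j]}\ \cup\
\bigcup_{i<k}\Ch(H^i\shm^*)^{[k-i]} .
\end{equation}
Real analytic functions $\phi$ already detect the whole of this set.
For a single module, \eqref{eq:main} becomes (see Corollary \ref{co:module})
\[
\Ss^{(k)}(F)=
\begin{cases}
\Ch(\shm)_{[k]}&\text{if $k\le n$,}\\[3pt]
\bigcup_i\Ch\bigl(\ext^i_{\shd_X}(\shm,\shd_X)\bigr)^{[k-i]}&\text{if $k>n$.}
\end{cases}
\]
The first line sharpens \eqref{eq:KMS}. The sets in the second line are not
determined by $\Ch(\shm)$. For a complex, $\Ss^{(k)}(F)$ need not be the union
of the contributions of the modules $H^j\shm$ (see Example \ref{ex:ideal}).

We deduce a Morse lemma in each single degree (Corollary \ref{co:morse}).
We also find that an operator with principal symbol $a(x)q(x,\xi)$,
$a\not\equiv0$, is surjective on germs of microfunctions wherever $q\ne0$,
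whatever the singularities of $a$ and the lower order terms
(Example \ref{ex:operator}).

The proof uses \eqref{eq:KMS} and has two further ingredients.
The first is a vanishing theorem in high degrees (Theorem \ref{th:high}).
It is a microlocal version, for $\shd$-modules, of the theorems of Malgrange
\cite{Ma2} and Siu \cite{Si} on the top cohomology of coherent sheaves.
Serre duality \cite{Se} applied to \eqref{eq:KMS} misses the sharp bound by one
degree along the conormal varieties, because the cohomology spaces need not be
Hausdorff. We obtain the last degree from an estimate for the Verdier dual
(Section \ref{se:dual}) and a finiteness property of supports
(Section \ref{se:high}). The second ingredient rules out cancellations at
components that lie inside larger ones. It consists of truncating first
$\shm$ and then a dual complex, at degrees depending on the component.
Truncations governed by the dimension of supports occur in Kashiwara's
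work \cite{Ka2}.

\section{Notations and review}

Our notations for sheaves are those of \cite{KS}, and the coefficient field is $\C$.
The antipode of $p\in T^*X$ is $p^a$. The specialization and the
microlocalization along a submanifold $S$ are $\nu_S$ and $\mu_S$.
A morphism is an \emph{isomorphism on} $U\subset T^*X$ if the microsupport of
its cone does not meet $U$. For a real $C^1$-function $\phi$ defined near $x$, we set
\[
\rsect_\phi(F)_x=\bigl(\rsect_{\{\phi\ge\phi(x)\}}F\bigr)_x,\qquad
H^k_\phi(F)_x=H^k\bigl(\rsect_\phi(F)_x\bigr).
\]
By definition, $p\notin\Ss_k(F)$ if $H^j_\phi(F)_x=0$ whenever $j\le k$ and
$d\phi(x)$ is near $p$. We use three results on an object $F\in D^b(\C_X)$.

\begin{itemize}
\item[(R1)] \cite[Proposition 3.2]{KMS1} The set $\Ss_k(F)$ is unchanged if
only real analytic $\phi$ are allowed. One has $p\notin\Ss_k(F)$ if and only if
there is a morphism $F'\to F$, with $F'\in D^{>k}(\C_X)$, which is an
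isomorphism near $p$.
\item[(R2)] \cite[Theorem 5.1]{KMS1} Let $S$ be a submanifold and let
$p\in\Ss_k(F)\cap T^*_SX$. If $p\notin\ol{\Ss_k(F)\setminus\pi^{-1}(S)}$,
then $p\in\Supp(\tau^{\le k}\mu_SF)$.
\item[(R3)] \cite[Proposition 6.6.1]{KS} Let $\iota\colon S\to X$ be a closed
submanifold and let $p\in T^*_SX$. If $\Ss(F)\subset\pi^{-1}(S)$ near $p$, then
$F\simeq\iota_*F_0$ in $D^b(\C_X;p)$ for some $F_0\in D^b(\C_S)$.
If $\Ss(F)\subset T^*_SX$ near $p$, one can take $F_0$ constant.
\end{itemize}

As in \cite{KMS1,KMS2}, we use (R1) to pass to supports of sections. If
$F'\in D^{\ge k}(\C_X)$ and $F'\to F$ is an isomorphism on $U$, then
$H^k_\psi(F)_y\simeq\Gamma_{\{\psi\ge\psi(y)\}}(H^kF')_y$ for $d\psi(y)\in U$.
Hence, for such $\psi$ and $y$,
\begin{equation}\label{eq:min}
H^k_\psi(F)_y\ne0\iff
\begin{array}{l}
\text{there is a local section $\sigma$ of $H^kF'$ with $y\in\supp\sigma$}\\
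\text{such that $\psi|_{\supp\sigma}$ has a local minimum at $y$.}
\end{array}
\end{equation}

Let now $X$ be a complex manifold of dimension $n$. We identify its real and
complex cotangent bundles by $d\phi\mapsto\partial\phi$. For an irreducible
analytic subset $Y$, we write $T^*_YX$ for the closure of the conormal bundle of its
regular part. Characteristic varieties are $\C^\times$-conic and involutive.
So in \eqref{eq:brackets} each $Y_\alpha$ is an irreducible analytic set and
$T^*_{Y_\alpha}X\subset V_\alpha$. Whether $p$ belongs to $V_{[l]}$ or
to $V^{[l]}$ therefore depends only on the germ of $V$ at $p$. Note that
$V_{[l]}=V$ for $l\ge n$ and $V^{[l]}=V$ for $l\le0$.

For $\shm\in\Dcoh$ we set
\[
\Sol(\shm)=\rhom_{\shd_X}(\shm,\sho_X)\simeq\shm^*\otimes^L_{\shd_X}\sho_X .
\]
The dual of a complex of right modules is defined in the same way, and
$\shm^{**}\simeq\shm$. One has $\Ss(\Sol(\shm))=\Ch(\shm)=\Ch(\shm^*)$
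(see \cite[Theorem 11.3.3]{KS}). We say that a coherent module \emph{vanishes at}
$p$ if $p$ is not in its characteristic variety.

\begin{itemize}
\item[(R4)] \cite[Chapter 2]{Ka1} Let $\shn$ be a coherent left or right
$\shd_X$-module. Then $\ext^r(\shn,\shd_X)$ is zero for $r>n$.
Its characteristic variety lies in $\Ch(\shn)$ and has codimension $\ge r$.
It vanishes at $p$ if all components of $\Ch(\shn)$ through $p$ have
codimension $>r$.
\end{itemize}

The last three facts are needed only for Proposition \ref{pr:generic}.
We denote by $\she_X\subset\she^\infty_X$ the rings of microdifferential
operators of finite and infinite order. They are flat over $\pi^{-1}\shd_X$.
Let $\phi$ be real analytic with $\phi(x)=0$ and $p=d\phi(x)\ne0$, and let
$S=\{\phi=0\}$, so that $\rsect_\phi(\sho_X)_x\simeq\mu_S(\sho_X)_p$.

\begin{itemize}
\item[(R5)] (\cite{AG,AN}, \cite[\S11.3]{KS0}) If the Levi form of $\phi$ on
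the complex tangent space of $S$ at $x$ is non-degenerate with $s$ negative
eigenvalues, then $\rsect_\phi(\sho_X)_x$ is non-zero and concentrated in
degree $s+1$.
\item[(R6)] (\cite[Chapter 11]{KS0}, \cite[\S11.4]{KS}) The groups
$H^j(\mu_S\sho_X)_p$ are $\she^\infty_{X,p}$-modules. Let $\chi$ be a germ of
complex homogeneous contact transformation sending $(T^*_SX,p)$ to
$(T^*_{S'}X,p')$. Then there are a quantization
$\she^\infty_{X,p}\simeq\she^\infty_{X,p'}$ of $\chi$, an integer $e$, and
compatible isomorphisms $H^j(\mu_S\sho_X)_p\simeq H^{j+e}(\mu_{S'}\sho_X)_{p'}$.
\item[(R7)] \cite[Chapter II, \S5]{SKK} Let $V$ be a non-Lagrangian component
of the characteristic variety of a coherent $\shd_X$-module $\shn$. At a generic
point $p$ of $V$, the module $\she^\infty_{X,p}\otimes\shn$ is a non-zero finite
direct sum of copies of $\she^\infty_{X,p}\otimes\mathscr L$. Here $\mathscr L$
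is any $\she_X$-module with simple characteristics and support $V$ near $p$.
\end{itemize}

\section{Graded microsupport}

In this section $X$ is a real analytic manifold and $F\in D^b(\C_X)$.

\begin{definition}
For $k\in\Z$, the set $\Ss^{(k)}(F)$ is the closure in $T^*X$ of the set of all
$d\phi(x)$ such that $\phi$ is of class $C^1$ near $x$ and $H^k_\phi(F)_x\ne0$.
The subset $\Ss^{(k)}_\omega(F)$ is defined in the same way with real analytic $\phi$.
\end{definition}

These sets are empty for all but finitely many $k$, and (R1) gives
\begin{equation}\label{eq:union}
\Ss_k(F)=\bigcup_{j\le k}\Ss^{(j)}(F)=\bigcup_{j\le k}\Ss^{(j)}_\omega(F).
\end{equation}

Our vanishing theorems hold on sets of finite size, which we now describe.
Let $p\in T^*X$ and fix a chart centered at $\pi(p)$, holomorphic if $X$ is complex.
If $p$ is a non-zero covector, choose real linear coordinates $(w,t)$, $t\in\R$,
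with $p=(0;dt)$. A \emph{$\delta$-lens at $p$} is a set
\[
L=\{(w,t);\ f(w)\le t<g(w)\}
\]
whose closure lies in the open ball $B_\delta$ of center $0$ and radius $\delta$,
where $f\le g$ are globally defined $\delta$-Lipschitz functions.
At $p^a$ we use the coordinates $(w,-t)$, so that the lenses at $p^a$ are the
sets $\{f<t\le g\}$. If $p$ is a zero covector, a $\delta$-lens at $p$ is any
locally closed set with closure in $B_\delta$. A property holds \emph{for small
lenses} if, for some $\delta>0$, it holds for all $\delta$-lenses.

Lenses are differences of $\gamma$-open sets in the sense of \cite{KS}, and the
next lemma is a form of known results (compare \cite[\S4]{MM}).

\begin{lemma}\label{le:low}
{\rm(i)} If $p\notin\Ss(F)$, then $\rsect_L(X;F)=0$ for small lenses at $p$,
and $\rsect_c(L;F)=0$ for small lenses at $p^a$.

{\rm(ii)} If $p\notin\Ss_k(F)$, these complexes have no cohomology in degrees $\le k$.
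\end{lemma}

\begin{proof}
(i) We may assume that $p$ is non-zero. Set $\gamma=\{t\le-\delta|w|\}$. The sets
$\Omega_0=\{t<f\}$ and $\Omega_1=\{t<g\}$ are $\gamma$-open, and
$(y+\gamma)\setminus\Omega_0$ is compact for $y\in\Omega_1$.
For small $\delta$, the microsupport of $F$ does not meet
$B_\delta\times(\gamma^{\circ a}\setminus\{0\})$. The first assertion is then
the propagation theorem \cite[Proposition 5.2.1]{KS}.
The second follows by applying the first to the Verdier dual of $F$, whose
microsupport lies in $\Ss(F)^a$.

(ii) follows from (i) and (R1).
\end{proof}

\begin{lemma}\label{le:lens}
Let $U\subset T^*X$. Assume that $H^k_L(X;F)=0$ for small lenses at each $p\in U$.

{\rm(i)} One has $U\cap\Ss^{(k)}(F)=\emptyset$, and $H^k(\mu_SF)_p=0$ for every
submanifold $S$ and every $p\in U\cap T^*_SX$.

{\rm(ii)} Let $\psi\colon X\to\R$ be of class $C^1$ and let $a<b$. If
$\psi^{-1}([a,b])$ is compact and $d\psi$ maps it into $U$, then
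$H^k_{\{a\le\psi<b\}}(X;F)=0$.
\end{lemma}

\begin{proof}
(i) This is clear at a zero covector. Let $p\in U$ be non-zero, and suppose that
the vanishing holds for $\delta$-lenses. Let $Z=\{t\ge f(w)\}$, where $f$ is
$\delta/2$-Lipschitz, and let $x=(w_0,f(w_0))\in B_\delta$.
The lenses defined by $f$ and
$g=f+\max(0,\eps-\frac\delta2|w-w_0|)$, for small $\eps>0$, form a basis of
neighborhoods of $x$ in $Z$. Hence $H^k(\rsect_ZF)_x=0$.

If $d\phi(x)$ is near $p$, then $\{\phi\ge\phi(x)\}$ has this form near $x$.
This gives the first assertion. For the second, take $\phi$ vanishing on $S$
with $d\phi(x)=p$. The sets $Z_\eps=\{\phi\ge\eps\dist(\cdot,S)\}$ have the same
form near $x$ for small $\eps$, and
$H^k(\mu_SF)_p=\varinjlim_{\eps\to0}H^k(\rsect_{Z_\eps}F)_x$.

(ii) Choose smooth functions $\rho_1,\dots,\rho_N\ge0$ whose sum is at most $1$
and equals $1$ on $\psi^{-1}([a,b])$. We take each $\rho_i$ supported in a
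sufficiently small neighborhood of a point $x_i$ of that set.
For $\eps>0$ and $a\le c\le b-\eps$, the open sets
\[
\Omega_i=\{\psi<c+\eps(\rho_1+\dots+\rho_i)\}\qquad(0\le i\le N)
\]
increase from $\{\psi<c\}$ to $\{\psi<c+\eps\}$. If $\eps$ is small,
independently of $c$, then $\Omega_i\setminus\Omega_{i-1}$ is a small lens at
$d\psi(x_i)$. When $d\psi(x_i)\ne0$, this follows from the implicit function
theorem. We thus pass from $\{\psi<a\}$ to $\{\psi<b\}$ by adding finitely many
small lenses, and the exact sequences of local cohomology give the result.
\end{proof}

\begin{lemma}\label{le:quad}
Let $q\colon X\times\R^r\to X$ be the projection and let $\phi$ be real analytic
near $(x,0)$. Assume that $\phi(x,\cdot)$ has a non-degenerate critical point of
index $a$ at $0$, and let $\psi(y)$ be the corresponding critical value of
$\phi(y,\cdot)$ for $y$ near $x$. Then
$\rsect_\phi(q^{-1}F)_{(x,0)}\simeq\rsect_\psi(F)_x[-a]$.
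\end{lemma}

\begin{proof}
By the Morse lemma with parameters and induction, we may assume $r=1$,
$\phi=\psi(y)\pm u^2$ and $\psi(x)=0$. Set $Z=\{\phi\ge0,\ |u|<\eps\}$.
Over $\{|\psi|<\eps^2\}$, the complex $Rq_!\C_Z$ is $\C_{\{\psi\ge0\}}[-1]$ for
the sign $+$ and $\C_{\{\psi\ge0\}}$ for the sign $-$. Since
$q^{-1}F\simeq q^!F[-1]$, we have
$Rq_*\rsect_Z(q^{-1}F)\simeq\rhom(Rq_!\C_Z,F)[-1]$.
Take the stalk at $x$ and let $\eps$ tend to $0$.
\end{proof}

\section{Estimates for the Verdier dual}\label{se:dual}

From now on $X$ is a complex manifold of dimension $n$. In this section and the
next, $\shn$ is a coherent right $\shd_X$-module, $0\le m\le n$, and
\[
d=n-m,\qquad U=T^*X\setminus\Ch(\shn)^{[m+1]},\qquad
F=\shn\otimes^L_{\shd_X}\sho_X .
\]
The set $U$ is open and $\C^\times$-conic. Let $Y$ be the union of the
projections of dimension $\le m$ of components of $\Ch(\shn)$. It is an
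analytic set of codimension $\ge d$.

All statements are local on $X$. We may therefore take $X$ open in $\C^n$ and
choose a finite free resolution of $\shn$. Then $F$ is a bounded complex in
degrees $\le0$, whose terms are finite sums of copies of $\sho_X$ and whose
differentials are differential operators.

Set $K=\rhom(F,\C_X)[n]$. By Verdier duality, for every locally closed set $Z$,
\begin{equation}\label{eq:verdier}
H^j_Z(X;K)\simeq\operatorname{Hom}_\C\bigl(H^{n-j}_c(Z;F),\C\bigr).
\end{equation}
Since $\Ss(K)\subset\Ss(F)^a=\Ch(\shn)$, we also have
\begin{equation}\label{eq:ssK}
\Ss(K)\cap U\subset\pi^{-1}(Y).
\end{equation}

\begin{lemma}\label{le:convex}
In a holomorphic chart, let $q\colon\C^n\to\C^{n-e}$ be a linear projection and let
$Z$ be a locally closed set. Assume that all the sets $Z\cap q^{-1}(y)$ are
compact and convex. Then $H^j_Z(X;K)=0$ for $j<e$.
\end{lemma}

\begin{proof}
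Set $r=n-e$. By \eqref{eq:verdier}, it suffices to prove $H^k_c(Z;\sho_X)=0$ for
$k>r$. The sheaf $\sho_X$ has no higher cohomology on a compact convex set, so
$Rq_!((\sho_X)_Z)$ is an $\sho_{\C^r}$-module placed in degree $0$.

Any $\sho_{\C^r}$-module $\mathscr G$ satisfies $H^k_c(\C^r;\mathscr G)=0$ for
$k>r$. Indeed, this holds for $k>2r$. Moreover, $\mathscr G$ is a quotient of a
direct sum of sheaves $(\sho_{\C^r})_W$ with $W$ open, and for these the
assertion follows from the Dolbeault resolution. One concludes by descending
induction on $k$.
\end{proof}

The next lemma is the place where $\C^\times$-conicity gains one degree.
The triangle in its proof is the variation triangle of a monodromic complex on a line.

\begin{lemma}\label{le:mu}
Assume that $Y$ is smooth of codimension $d\ge1$, and let $p\in U\cap T^*_YX$
be non-zero. Then $H^j(\mu_YK)_p=0$ for $j<d$.
\end{lemma}

\begin{proof}
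Choose coordinates $(z_1,u,y)\in\C\times\C^{d-1}\times\C^m$ with
$Y=\{z_1=0,\ u=0\}$ and $p=(0;dz_1)$. Let $\nu$ be the restriction of $\nu_YK$
to the normal space $\C^d$ at $0$. Set $T=R(z_1)_!\,\nu$, a conic complex on $\C$.
By \cite[Propositions 3.7.13 and 3.7.14]{KS}, its Fourier--Sato transform is
$T^\wedge\simeq(\mu_YK)|_{\C p}$.

By \eqref{eq:ssK}, (R3) applies at each point of $\C^\times p$. Near such a point,
$\mu_YK$ is therefore the inverse image of a complex on $Y$. So $T^\wedge$ has
locally constant cohomology outside $0$. The Fourier--Sato transform exchanges the
base and fiber coordinates of the microsupport \cite[Theorem 5.5.5]{KS}.
Hence $T$ also has locally constant cohomology outside $0$.

We compute $T^\wedge_p$ as the complex of sections on the open half-plane centered
on the direction $p$. By \cite[Proposition 3.7.12]{KS}, this gives
$(\mu_YK)_p\simeq\rsect_{\R_{\ge0}}(\C;T)$. Since
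$\rsect_{\R_{>0}}(\C^\times;T)\simeq T_1[-1]$, where $T_1$ is the stalk at $1$,
we obtain a distinguished triangle
\[
\rsect_{\{0\}}(\C;T)\to(\mu_YK)_p\to T_1[-1]\xrightarrow{+1}.
\]
Its first term is $\rsect_c(\C^d;\nu)\simeq(\rsect_YK)_0$, by
\cite[Proposition 3.7.5 and Theorem 4.2.3]{KS}. It lies in degrees $\ge d$ by
Lemma \ref{le:convex}. It remains to prove that $T_1$ lies in degrees $\ge d-1$.

The deformation to the normal bundle has coordinates $(z_1,u,y,t)$ with $t\in\R$.
Let $\iota$ be the inclusion of $\{t>0\}$, and set
$\beta(z_1,u,y,t)=(tz_1,tu,y)$ on this set. Then
$\nu_YK=(R\iota_*\beta^{-1}K)|_{t=0}$. If $\rho$ is the projection forgetting $u$,
base change identifies $T_1$ with the stalk of $R\rho_!R\iota_*\beta^{-1}K$ at
$(1,0,0)$. Thus
\[
H^j(T_1)\simeq\varinjlim_{C,\eps}
H^j_{\{|u|\le C|z_1|\}}
\bigl(\{|z_1-1|<\eps,\ |y|<\eps,\ 0<t<\eps\};\beta^{-1}K\bigr),
\]
where $C\to\infty$ and $\eps$ is small in terms of $C$. On the open set in this
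formula, $\beta$ is a submersion whose non-empty fibers are intervals. Each group
in the limit is therefore $H^j_Z(X;K)$, where
\[
Z=\{(z_1,u,y);\ (z_1,y)\in W,\ |u|\le C|z_1|\}
\]
and $W$ is open in $\C^\times\times\C^m$. By Lemma \ref{le:convex}, it vanishes
for $j<d-1$.
\end{proof}

\begin{proposition}\label{pr:dual}
One has $\Ss_{d-1}(K)\cap U=\emptyset$.
\end{proposition}

\begin{proof}
For $d=0$ this follows from Lemma \ref{le:convex} with $e=0$. Let $d\ge1$.
Suppose that the assertion fails, and let $j<d$ be the least integer with
$\Ss_j(K)\cap U\ne\emptyset$.

Set $Y_0=Y$ and let $Y_{i+1}$ be the singular locus of $Y_i$. Take the largest
$i$ such that $\pi(\Ss_j(K)\cap U)\subset Y_i$. Restrict $X$ to a small
neighborhood of a point of this projection outside $Y_{i+1}$. Then $S=Y_i$ is a
submanifold of codimension $e\ge d$, with $S=Y$ if $e=d$, and
\begin{equation}\label{eq:overS}
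\emptyset\ne\Ss_j(K)\cap U\subset\pi^{-1}(S).
\end{equation}
By \eqref{eq:union}, there are $x\in S$ and a real analytic $\phi$ with
$\phi(x)=0$, $p=d\phi(x)\in U$ and $H^j_\phi(K)_x\ne0$.

If $e=d$ and $p$ is a non-zero conormal to $S$, then (R2) and Lemma \ref{le:mu}
give a contradiction. In all other cases, the kernel of the complex covector $p$
contains a $d$-dimensional complex subspace $E$ with $E\cap T_xS=0$.

Take coordinates $z$ centered at $x$ with $S=\{z'=0\}$, $z'\in\C^e$.
By (R1), there is a morphism $K'\to K$, with $K'\in D^{\ge j}(\C_X)$, which is an
isomorphism on an open neighborhood $U'\subset U$ of $p$. By \eqref{eq:min},
some section of $H^jK'$ near $x$ has a support $\Sigma$ with
$x\in\Sigma\subset\{\phi\ge0\}$. Set $\phi_1=\phi+|z|^2$. Choose a small closed
ball $B$ around $x$, and then $\eps>0$, such that
\[
\phi_1>\eps|z'|\ \text{ on }\Sigma\cap\partial B,\qquad
d(\phi_1-\eps|z'|)(y)\in U'\ \text{ for }y\in B\setminus S .
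\]
A negative minimum of $\phi_1-\eps|z'|$ on $\Sigma\cap B$ would be attained in the
interior of $B$ and outside $S$. This is excluded by \eqref{eq:min} and
\eqref{eq:overS}. Hence $\phi_1\ge\eps|z'|$ on $\Sigma\cap B$.

For any $C>0$, the function $\psi=\phi_1-C|z'|^2$ is thus non-negative on
$\Sigma$ near $x$, and $H^j_\psi(K)_x\ne0$ by \eqref{eq:min}.
Take linear coordinates $(u,v)\in\C^d\times\C^m$ with $E=\{v=0\}$. Then
$d_u\psi(0)=0$, and for large $C$ the Hessian of $\psi$ in $u$ is negative definite
near $0$. For $0<r'\ll r\ll1$, the set $\{\psi\ge0,\ |u|<r,\ |v|<r'\}$ therefore has
compact convex fibers over the $v$-space. Lemma \ref{le:convex} gives
$H^j_\psi(K)_x=0$, a contradiction.
\end{proof}

\section{Vanishing in high degrees}\label{se:high}

\begin{theorem}\label{th:high}
Let $\shn$ be a coherent right $\shd_X$-module, let $0\le m\le n$ and let
$p\in T^*X$. Assume that every component of $\Ch(\shn)$ through $p$ has a
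projection of dimension $\le m$. Then, for small lenses $L$ at $p$,
\[
H^k_L\bigl(X;\shn\otimes^L_{\shd_X}\sho_X\bigr)=0\quad\text{for all $k>m$.}
\]
\end{theorem}

\begin{proof}
(a) We first reduce to a non-zero covector. Suppose that $p$ is zero.
Embed $X$ in $X\times\C$ as $\{z_0=0\}$, and replace $\shn$ by its direct image and
$p$ by $dt$, where $t=\re z_0$. The hypothesis is preserved, and $F$ is replaced
by its direct image. Let $Z\ne\emptyset$ be a small locally closed subset of $X$.
Write $Z=\ol Z\cap O$, with $O$ a small open subset of the space of
$w=(z,\operatorname{Im}z_0)$. The functions
\[
f=\tfrac\delta2\dist(\cdot,\ol Z),\qquad g=f+\tfrac\delta2\dist(\cdot,O^c)
\]
define a $\delta$-lens whose intersection with $X$ is $Z$.
So we may assume $p=(0;dt)$.

\medskip\noindent
(b) We keep the notations of Section \ref{se:dual}; thus $p,p^a\in U$.
Let $G=\rhom_{\shd_X^{\rm op}}(\shn,\Omega^n_X)$ be the complex of differential
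operators transposed to $F$. It is the solution complex of the left module
associated with $\shn$. By \eqref{eq:KMS}, there is a closed conic Lagrangian
analytic set $\Lambda$, possibly empty, such that
\begin{equation}\label{eq:ssG}
\Ss_{d-1}(G)\cap U=\emptyset,\qquad\Ss_d(G)\cap U\subset\Lambda .
\end{equation}
By (R1), choose $G'\to G$, with $G'\in D^{\ge d}(\C_X)$, which is an isomorphism
near $p^a$. Set $\shh=H^dG'$. Fix $\delta$ so small that the following hold.
\begin{itemize}
\item The compact set
$\Theta=\{(y;\omega\cdot dw-dt);\ |y|\le\delta,\ |\omega|\le3\delta\}$ lies in $U$,
and $G'\to G$ is an isomorphism on $\Theta$.
\item $\rsect_c(L;G')\simeq\rsect_c(L;G)$ for all $\delta$-lenses $L$ at $p$.
\item $H^{m+1}_c(L';F)=0$ for all $\delta$-lenses $L'$ at $p^a$.
\end{itemize}
The second condition comes from Lemma \ref{le:low}\,(i). The third comes from
Proposition \ref{pr:dual}, Lemma \ref{le:low}\,(ii) and \eqref{eq:verdier}.

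Let $L=\{f\le t<g\}$ be a $\delta$-lens at $p$. For small $s\ge0$, set
\[
W_s=X\cap\{t<g-s\},\quad W'_s=X\cap\{t<f-s\},\quad L_s=W_s\setminus W'_s .
\]
Each $L_s$ is again a $\delta$-lens. Let $\mathscr A$ be the smooth Dolbeault
resolution of $F$. Let $C_s$ be the complex of relative cochains, with
\[
C_s^k=\Gamma(W_s;\mathscr A^k)\oplus\Gamma(W'_s;\mathscr A^{k-1})
\]
and differential $\partial$. Its terms are separable Fr\'echet spaces.
Let $E_s$ be the topological dual complex, graded by $E^j_s=(C_s^{n-j})'$.
It is the cone of the extension by zero, from $W'_s$ to $W_s$, on compactly
supported sections of the Dolbeault resolution of $G$ by currents. Thus
\[
H^k(C_s)=H^k_{L_s}(X;F),\qquad H^j(E_s)=H^j_c(L_s;G),
\]
and $E_s\subset E_{s'}$ for $s'\le s$. The second condition on $\delta$ gives
\begin{equation}\label{eq:E}
H^j(E_s)=0\ \text{ for $j<d$},\qquad H^d(E_s)=\Gamma_c(L_s;\shh).
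\end{equation}
The third gives, for $s>0$,
\begin{equation}\label{eq:zero}
\text{the restriction $H^{m+1}(C_0)\to H^{m+1}(C_s)$ is zero.}
\end{equation}
Indeed, this restriction factors through the relative cohomology of the pair of
closed sets $(\{t\le g-s/2\},\{t\le f-s/2\})$. That group is $H^{m+1}_c(L';F)$
for a $\delta$-lens $L'$ at $p^a$.

\medskip\noindent
(c) We claim that the space of coboundaries in $E_0^d$ is weak-$*$ closed.
By the Krein--\v Smulian theorem and separability, it suffices to consider a
weak-$*$ convergent sequence of coboundaries $c_\nu\to c$. Its supports lie in
fixed compact subsets of $W_0$ and $W'_0$. So the $c_\nu$ are cocycles of $E_s$
converging to $c$ in $E_s$, for some $s>0$. By Lemma \ref{le:support} below,
there is $s'\in(0,s)$ such that all the $c_\nu$ are coboundaries in $E_{s'}$.
Therefore the linear form $c$ vanishes on the cocycles of $C^m_{s'}$.

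For a cocycle $a\in C_0^{m+1}$, choose by \eqref{eq:zero} an element
$b\in C^m_{s'}$ such that $\partial b$ is the restriction of $a$. Set
$\lambda(a)=c(b)$; this does not depend on $b$. The Fr\'echet space of all such
pairs $(a,b)$ maps onto the space of cocycles, so $\lambda$ is continuous by the
open mapping theorem. By the Hahn--Banach theorem, $\lambda$ extends to an element
of $E_0^{d-1}$, and $\lambda\circ\partial=c$ on $C_0^m$. This proves the claim.

\medskip\noindent
(d) Let $k>m$. The transpose of $\partial\colon C_0^{k-1}\to C_0^k$ is
$E_0^{n-k}\to E_0^{n-k+1}$. Its range is weak-$*$ closed, by (c) if $k=m+1$ and
by \eqref{eq:E} if $k>m+1$. By the closed range theorem, $\partial C_0^{k-1}$ is
closed. It is dense in the space of cocycles, because $H^{n-k}(E_0)=0$.
Hence $H^k(C_0)=0$.
\end{proof}

It remains to prove the lemma used in (c). It plays the role that $P$-convexity
has in Malgrange's existence theorems \cite{Ma1}.

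\begin{lemma}\label{le:support}
In the situation of {\rm(b)}, for each small $s>0$ there is $s'\in(0,s)$ such that
the maps $H^d(E_s)\to H^d(E_{s'})$ and $H^d(E_s)\to H^d(E_0)$ have the same kernel.
\end{lemma}

\begin{proof}
Let $\sigma\in\Gamma_c(L_s;\shh)$ be non-zero, with support $\Sigma$. Set
\[
h(\sigma)=\max_{(w,t)\in\Sigma}\,(t-f(w)).
\]
For $0\le s'\le s$, the image of $\sigma$ in $\Gamma_c(L_{s'};\shh)$ is obtained by
restriction to $L_s\cap L_{s'}$ and extension by zero. It vanishes exactly when
$h(\sigma)<-s'$. We must therefore show that the negative values of $h$ do not
accumulate at $0$.

On $O=X\cap\{t>f-s\}$, the extension of $\sigma$ by zero is a section of $\shh$.
By \eqref{eq:min} and \eqref{eq:ssG}, for $\psi$ of class $C^1$ near
$y\in\Sigma\cap O$,
\begin{equation}\label{eq:inLambda}
\text{if $\psi|_\Sigma$ is minimal at $y$ and $d\psi(y)\in\Theta$,
then $d\psi(y)\in\Lambda$.}
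\end{equation}
The set $\Lambda\cap\Theta$ is compact and subanalytic, of real dimension
$\le2n-1$. Choose $\kappa\in(\delta,2\delta)$ such that its subset
$\Lambda_\kappa$ defined by $|\omega|=\kappa$ has dimension $\le2n-2$. Then
\[
\Phi=\pi(\Lambda\cap\Theta)\cup
\{y-r(\omega,\kappa^2);\ (y;\omega\cdot dw-dt)\in\Lambda_\kappa,\ r\ge0\}
\]
is a closed subanalytic subset of $\R^{2n}$ of dimension $<2n$.
It does not depend on $\sigma$.

Set $\widehat\Sigma=\Sigma+\{t\le-\kappa|w|\}$. This is the closed subgraph of a
Lipschitz function. We claim that
\begin{equation}\label{eq:front}
\partial\widehat\Sigma\cap O\subset\Phi .
\end{equation}
Let $y_0=(w_0,t_0)\in\partial\widehat\Sigma\cap O$. The minimum of
$\kappa|w-w_0|-t$ on $\Sigma$ is $-t_0$. It is attained at a point $y_1=(w_1,t_1)$,
which lies in $O$ because $\kappa>\delta$.

If $w_1\ne w_0$, then \eqref{eq:inLambda} gives
$(y_1;\omega\cdot dw-dt)\in\Lambda_\kappa$ with
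$\omega=\kappa(w_1-w_0)/|w_1-w_0|$. Since $y_0=y_1-r(\omega,\kappa^2)$ for
$r=|w_1-w_0|/\kappa$, we get $y_0\in\Phi$.

If $w_1=w_0$, then $y_0=y_1$ is the only minimum point of $3\delta|w-w_0|-t$ on
$\Sigma$. The minimum points on $\Sigma$ of $3\delta(|w-w_0|^2+\eta)^{1/2}-t$
tend to $y_0$ as $\eta\downarrow0$. For small $\eta$ they lie in the compact set
$\pi(\Lambda\cap\Theta)$, by \eqref{eq:inLambda}. So again $y_0\in\Phi$, and
\eqref{eq:front} is proved.

Suppose now that $h(\sigma_\nu)$ increases strictly to $0$. Since $\kappa>\delta$,
the number $h(\sigma_\nu)$ is also the maximum of $t-f$ on $\widehat\Sigma_\nu$.
Passing to a subsequence, we may assume that it is attained at points of
$\Sigma_\nu$ converging to a point of the graph of $f$. Let $B\Subset O$ be an open
ball around that point.

The subanalytic set $B\setminus\Phi$ has finitely many connected components.
By \eqref{eq:front}, each of them is contained in $\widehat\Sigma_\nu$ or disjoint
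from it. The set $\Phi$ is nowhere dense, and $\widehat\Sigma_\nu$ is the closure of
its interior. Hence $\widehat\Sigma_\nu\cap B$ is the closure in $B$ of a union of
these components. There are thus only finitely many sets
$\widehat\Sigma_\nu\cap B$. For large $\nu$ this set determines $h(\sigma_\nu)$,
which is a contradiction.
\end{proof}

\section{Applications to $\shd$-modules}

For $\shm\in\Dcoh$ and $k\in\Z$, we define three closed analytic subsets of $T^*X$:
\begin{gather*}
A_k(\shm)=\bigcup_j\Ch(H^j\shm)_{[k+j]},\qquad
B_k(\shm)=\bigcup_i\Ch(H^i\shm^*)^{[k-i]},\\
\Ch^{(k)}(\shm)=\bigcup_{j\le n-k}\Ch(H^j\shm)_{[k+j]}\ \cup\
\bigcup_{i<k}\Ch(H^i\shm^*)^{[k-i]} .
\end{gather*}
The first controls the degrees $\le k$ and the second the degrees $\ge k$.

\begin{proposition}\label{pr:AB}
Let $\shm\in\Dcoh$ and $F=\Sol(\shm)$.

{\rm(i)} One has $\Ss_k(F)=A_k(\shm)$.

{\rm(ii)} If $p\notin B_k(\shm)$, then $H^l_L(X;F)=0$ for all $l\ge k$ and small
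lenses $L$ at $p$. In particular $\Ss^{(l)}(F)\subset B_k(\shm)$ for $l\ge k$.
\end{proposition}

\begin{proof}
(i) The complex $F$ is an iterated extension of the $\Sol(H^j\shm)[j]$, so
\eqref{eq:KMS} gives the inclusion $\subset$. We prove equality by induction on $k$,
both sides being empty for $k\ll0$.

Suppose $p\in A_k(\shm)\setminus\Ss_k(F)$. By induction, $p\notin A_{k-1}(\shm)$.
Let $j$ be the largest integer with $p\in\Ch(H^j\shm)_{[k+j]}$. Choose an open
neighborhood $U$ of $p$ disjoint from $\Ss_k(F)$, from $A_{k-1}(\shm)$ and from
$\Ch(H^i\shm)_{[k+i]}$ for all $i>j$. The truncation triangles and \eqref{eq:KMS} give
\[
\Ch(H^j\shm)_{[k+j]}\subset
\Ss_k(F)\cup\Ss_{k-1}(\Sol(\tau^{<j}\shm))\cup\Ss_{k+1}(\Sol(\tau^{>j}\shm)).
\]
The first two sets on the right do not meet $U$. The left side contains an
irreducible analytic set $V\ni p$ with $\codim\pi(V)\le k+j$. Hence $V$ lies in
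a component $W$ of $\Ch(H^i\shm)$ for some $i>j$. Then $\codim\pi(W)<k+i$, so
$p\in\Ch(H^i\shm)_{[k+i]}$. This contradicts the choice of $j$.

(ii) The complex $F$ is also an iterated extension of the
$(H^i\shm^*\otimes^L_{\shd_X}\sho_X)[-i]$. For $i\ge k$, the module $H^i\shm^*$
vanishes at $p$, and we apply Lemma \ref{le:low}\,(i). For $i<k$, we apply
Theorem \ref{th:high} with $m=\min(k-i-1,n)$. The last assertion follows from
Lemma \ref{le:lens}.
\end{proof}

\begin{lemma}\label{le:gap}
One has $p\notin\Ch^{(k)}(\shm)$ if and only if there is a distinguished triangle
$\shm'\to\shm\to\shm''\xrightarrow{+1}$ in $\Dcoh$ with
$p\notin A_k(\shm')\cup B_k(\shm'')$. In that case one can take
$\shm'=\tau^{\le n-k}\shm$ and $\shm''=\tau^{>n-k}\shm$.
\end{lemma}

\begin{proof}
Assume $p\notin A_k(\shm')$. A component $W\ni p$ of $\Ch(H^j\shm')$ then satisfies
$\codim W\ge\codim\pi(W)\ge k+j$. The module $\ext^r(H^j\shm',\shd_X)$ contributes
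to $H^{r-j}(\shm'^*)$. So (R4) gives
\begin{equation}\label{eq:gap1}
\text{$H^i(\shm'^*)$ vanishes at $p$ for $i<k$.}
\end{equation}
Assume $p\notin B_k(\shm'')$. A component $W\ni p$ of $\Ch(H^i\shm''^*)$ then
satisfies $\codim W\ge n-\dim\pi(W)>n-k+i$. By (R4) and biduality,
\begin{equation}\label{eq:gap2}
\text{$H^j(\shm'')$ vanishes at $p$ for $j\le n-k$.}
\end{equation}

Given a triangle as in the statement, \eqref{eq:gap2} shows that
$\Ch(H^j\shm)=\Ch(H^j\shm')$ near $p$ for $j\le n-k$. Likewise, \eqref{eq:gap1}
shows that $\Ch(H^i\shm^*)=\Ch(H^i\shm''^*)$ near $p$ for $i<k$.
Hence $p\notin\Ch^{(k)}(\shm)$.

Conversely, let $p\notin\Ch^{(k)}(\shm)$ and take the indicated truncations.
Then $p\notin A_k(\shm')$ by definition. By \eqref{eq:gap1} we again have
$\Ch(H^i\shm''^*)=\Ch(H^i\shm^*)$ near $p$ for $i<k$. For $i\ge k$ we have
$H^i\shm''^*=0$, since $\ext^r(\cdot,\shd_X)=0$ for $r>n$.
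Hence $p\notin B_k(\shm'')$.
\end{proof}

We next construct test functions at generic points. The reduction to a model by
(R7) follows \cite[Lemma 6.8]{KMS1}. We choose a contact transformation tangent
to the identity, in order to keep track of the degrees.

\begin{proposition}\label{pr:generic}
Let $V\subset T^*X$ be an irreducible closed conic involutive analytic set.
Put $c=\codim V$, $m=\dim\pi(V)$ and $d=n-m$. Let $\shm\in\Dcoh$ and let $U$ be an
open set with $\Ch(\shm)\cap U\subset V$. If $V\subset\Ch(H^j\shm)$ and
$d<k+j\le c+m$, then $V\cap U\subset\Ss^{(k)}_\omega(\Sol(\shm))$.
\end{proposition}

\begin{proof}
Set $l=k+j$ and $Y=\pi(V)$. Let $p$ be a generic point of $V\cap U$ and let
$x=\pi(p)$. Then $Y$ is smooth at $x$, the set $V$ is smooth at $p$, and $V\to Y$ is
a submersion at $p$. Each cohomology module of $\shm$ either vanishes at $p$ or has
characteristic variety $V$ near $p$.

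We shall find a real analytic $\phi$ with $d\phi(x)=p$ such that, for each
cohomology module $\shn$ of the second kind,
\begin{equation}\label{eq:pure}
\text{$\rsect_\phi(\Sol(\shn))_x$ is non-zero and concentrated in degree $l$.}
\end{equation}
The spectral sequence of the truncations of $\shm$ then has a single row, and
$H^k_\phi(\Sol(\shm))_x\simeq H^l_\phi(\Sol(H^j\shm))_x\ne0$, as required.

\medskip\noindent
(a) \emph{The case $c=n$.} Here $V=T^*_YX$. By (R3), $\Sol(\shn)\simeq T_Y$ in
$D^b(\C_X;p)$ for a non-zero $T\in D^b(\C)$. For $0\le a\le2m$, choose $\phi_a$
with $d\phi_a(x)=p$ whose restriction to $Y$ has a non-degenerate critical point
of index $a$ at $x$. Then $\rsect_{\phi_a}(\Sol(\shn))_x\simeq T[-a]$.

We have $p\notin A_{d-1}(\shn)$, and $p\notin B_{n+m+1}(\shn)$ by (R4). Note that
$n+m=d+2m$. Proposition \ref{pr:AB}, applied with $a=0$ and $a=2m$, shows that $T$
is concentrated in degree $d$. So $\phi=\phi_{l-d}$ satisfies \eqref{eq:pure}.

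\medskip\noindent
(b) \emph{The case $c<n$.} We may assume $p\notin T^*_YX$. Choose coordinates
$z=(z',z'',z''')\in\C^d\times\C^{c-d}\times\C^{n-c}$ centered at $x$, with dual
coordinates $\zeta$, such that $Y=\{z'=0\}$ and $p=(0;dz_n)$. Being involutive,
$V$ is invariant under translations in $\zeta'$. As it is conic, we may also
arrange that its fiber over $x$ is tangent to $\{\zeta''=0\}$ at $p$. Then, near $p$,
\[
V=\{z'=0,\ \zeta_i=h_i(z'',z''',\zeta''')\text{ for }d<i\le c\},
\]
where $h_i$ is homogeneous of degree $1$, $h_i(p)=0$ and $d_\zeta h_i(p)=0$.

The Poisson brackets of the functions $\zeta_i-h_i$ vanish on $V$ and do not depend
on $z'$ or $\zeta''$. So they vanish identically. In particular the matrix
$(\partial h_i/\partial z_{i'}(p))_{d<i,i'\le c}$ is symmetric. Hence there is a
quadratic form $q(z'',z''')$ such that $\partial q/\partial z_i$ is the linear
part of $h_i$ at $p$ for $d<i\le c$. Replacing $z_n$ by $z_n+q$, we obtain $dh_i(p)=0$.

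Since the brackets vanish, the Hamilton--Jacobi system
\[
\partial\theta/\partial z_i=h_i(z'',z''',\partial_{z'''}\theta)\quad(d<i\le c),
\qquad\theta|_{z''=0}=z'''\cdot\eta'''
\]
has a holomorphic solution $\theta(z'',z''',\eta''')$ near $p$, homogeneous of
degree $1$ in $\eta'''$. The difference $\theta-z'''\cdot\eta'''$ vanishes to third
order at $p$. The generating function $z'\cdot\eta'+z''\cdot\eta''+\theta$
therefore defines a contact transformation $\chi$ with
\[
\chi(p)=p,\qquad d\chi(p)=\mathrm{id},\qquad\chi(V)=\{z'=0,\ \zeta''=0\}.
\]

Since $d<l\le c+m$, we can write $l=d+a+b+1$ with $0\le a\le2(c-d)$ and
$0\le b\le n-c-1$. Set
\[
\phi=2\re z_n+|z'|^2+\sum_{d<i\le c}Q_i(z_i)+\sum_{c<i<n}\pm|z_i|^2 ,
\]
with $b$ minus signs in the last sum. Each $Q_i$ is one of the real quadratic forms
$|z_i|^2$, $|z_i|^2+2\re z_i^2$ and $-|z_i|^2$, whose indices are $0$, $1$ and $2$.
We choose them so that the indices add up to $a$. The hypersurface $S=\{\phi=0\}$
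has a non-degenerate Levi form at $x$.

Since $d\chi(p)=\mathrm{id}$, the conic real Lagrangian $\chi(T^*_SX)$ has the same
tangent space as $T^*_SX$ at $p$. It is thus, near $p$, the conormal bundle of a real
analytic hypersurface $S'=\{\phi'=0\}$ with $\phi'=\phi+O(|z|^3)$.
By (R5), $\rsect_\phi(\sho_X)_x$ and $\rsect_{\phi'}(\sho_X)_x$ are concentrated in
the same degree. So the shift in (R6) is zero.

Let $\shn_0$ be the quotient of $\shd_X$ by the left ideal generated by the
components of $z'$ and $\partial_{z''}$. By (R6), (R7) and flatness,
\[
\rsect_\phi(\Sol(\shn))_x\simeq\rsect_{\phi'}(\Sol(\shn_0))_x^{\oplus r}
\quad\text{for some $r\ge1$.}
\]
Now $\Sol(\shn_0)$ is the sheaf on $Y$ of holomorphic functions of $z'''$ alone,
placed in degree $d$. Lemma \ref{le:quad}, applied to the variables $z''$, gives
\[
\rsect_{\phi'}(\Sol(\shn_0))_x\simeq\rsect_\psi(\sho_{\C^{n-c}})_0[-d-a],
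\]
where $\psi=2\re z_n+\sum_{c<i<n}\pm|z_i|^2+O(|z'''|^3)$. By (R5), this complex is
non-zero and concentrated in degree $d+a+b+1=l$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $X$ be a complex manifold, let $\shm\in\Dcoh$ and set
$F=\rhom_{\shd_X}(\shm,\sho_X)$. For every $k\in\Z$,
\[
\Ss^{(k)}(F)=\Ss^{(k)}_\omega(F)=\Ch^{(k)}(\shm).
\]
Moreover, $p$ lies outside this set if and only if $H^k_L(X;F)=0$ for small lenses
$L$ at $p$.
\end{theorem}

\begin{proof}
Let $p\notin\Ch^{(k)}(\shm)$, and take the triangle of Lemma \ref{le:gap}.
For small lenses at $p$, the group $H^k_L(X;\Sol(\shm'))$ vanishes by
Proposition \ref{pr:AB}\,(i) and Lemma \ref{le:low}. The group
$H^k_L(X;\Sol(\shm''))$ vanishes by Proposition \ref{pr:AB}\,(ii).
Hence $H^k_L(X;F)=0$. By Lemma \ref{le:lens}, this vanishing implies
$p\notin\Ss^{(k)}(F)$.

It remains to prove $\Ch^{(k)}(\shm)\subset\Ss^{(k)}_\omega(F)$. Suppose that an open
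set $U$ disjoint from $\Ss^{(k)}_\omega(F)$ meets an irreducible component $V$ of
$\Ch^{(k)}(\shm)$. The set $V$ is conic and involutive. Let $c$, $m$, $d$ be as in
Proposition \ref{pr:generic}, and define
\begin{gather*}
\shm_1=\tau^{\le d-k}\shm,\qquad\shq=\tau^{>d-k}\shm,\\
\shm_2=\bigl(\tau^{\ge k-m}(\shq^*)\bigr)^*,\qquad
\shm_3=\bigl(\tau^{<k-m}(\shq^*)\bigr)^* .
\end{gather*}
We have distinguished triangles
\begin{equation}\label{eq:triangles}
\shm_1\to\shm\to\shq\xrightarrow{+1},\qquad
\shm_2\to\shq\to\shm_3\xrightarrow{+1}.
\end{equation}
Consider the components of the characteristic varieties of the cohomology modules
of these five complexes and of their duals. They form a locally finite family.
Remove from $U$ those which do not contain $V$, and also the components of
$\Ch^{(k)}(\shm)$ other than $V$. Then $U$ still meets $V$, and
$\Ch^{(k)}(\shm)\cap U=V\cap U$. Any member $W$ of the family that meets $U$ now
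contains $V$, so that $\dim\pi(W)\ge m$.

\medskip\noindent
(a) \emph{The complex $\shm_1$.} Let $j\le n-k$ and let $W$ be a component of
$\Ch(H^j\shm)$ meeting $U$. If $\codim\pi(W)<k+j$, then $W\subset\Ch^{(k)}(\shm)$;
hence $W=V$ and $d<k+j$. For $j\le d-k$ this cannot happen, and therefore
\begin{equation}\label{eq:M1}
A_{k-1}(\shm_1)\cap U=\emptyset .
\end{equation}
For $d-k<j\le n-k$ it always happens, since $\codim\pi(W)\le d$. So the
characteristic variety of the cone of $\shq\to\tau^{>n-k}\shm$ does not meet
$U\setminus V$. Lemma \ref{le:gap}, applied at the points of $U\setminus V$, then
gives $B_k(\shq)\cap U\subset V$.

\medskip\noindent
(b) \emph{The complex $\shm_3$.} Let $W$ be a component of $\Ch(H^i\shq^*)$ meeting
$U$. If $\dim\pi(W)\ge k-i$, then $W\subset B_k(\shq)$; hence $W=V$ and $m\ge k-i$.
For $i<k-m$ this cannot happen, and for $i\ge k-m$ it always happens. Therefore
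\begin{equation}\label{eq:M3}
B_k(\shm_3)\cap U=\emptyset,\qquad\Ch(\shm_2)\cap U\subset V .
\end{equation}

\medskip\noindent
(c) \emph{The complex $\shm_2$.} Let $\phi$ be real analytic with $d\phi(x)\in U$,
and write $\mathsf H^l(\cdot)=H^l_\phi(\Sol(\cdot))_x$. We have $\mathsf H^k(\shm)=0$
by assumption. By \eqref{eq:M1}, \eqref{eq:M3} and Proposition \ref{pr:AB}, we also have
$\mathsf H^{k-1}(\shm_1)=\mathsf H^{k+1}(\shm_3)=0$. The triangles
\eqref{eq:triangles} give exact sequences
\begin{gather*}
\mathsf H^{k-1}(\shm_1)\to\mathsf H^k(\shq)\to\mathsf H^k(\shm),\\
\mathsf H^k(\shq)\to\mathsf H^k(\shm_2)\to\mathsf H^{k+1}(\shm_3).
\end{gather*}
So $\mathsf H^k(\shm_2)=0$, and $U$ is disjoint from $\Ss^{(k)}_\omega(\Sol(\shm_2))$.

Suppose that $\Ch(H^j\shm_2)$ meets $U$. Then $V$ is its only component meeting $U$.
The module $H^j\shm_2$ is an iterated extension of subquotients of the
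$\ext^{i+j}(H^i\shq^*,\shd_X)$ with $i\ge k-m$. By (R4), we have $i+j\le c$ for one such
$i$, whence $k+j\le c+m$. Proposition \ref{pr:generic} now forces $k+j\le d$.
It follows that
\begin{equation}\label{eq:M2}
A_{k-1}(\shm_2)\cap U=\emptyset .
\end{equation}

\medskip\noindent
(d) \emph{Conclusion.} Complete $\shm\to\shm_3$ to a distinguished triangle
$\shm'\to\shm\to\shm_3\xrightarrow{+1}$. By the octahedral axiom, $\shm'$ is an
extension of $\shm_2$ by $\shm_1$. So \eqref{eq:M1} and \eqref{eq:M2} give
$\Ss_{k-1}(\Sol(\shm'))\cap U=\emptyset$. For $\phi$ as in (c), the exact sequence
\[
\mathsf H^k(\shm)\to\mathsf H^k(\shm')\to\mathsf H^{k+1}(\shm_3)
\]
gives $\mathsf H^k(\shm')=0$. By \eqref{eq:union} and Proposition \ref{pr:AB}\,(i),
we obtain $A_k(\shm')\cap U=\emptyset$. Together with \eqref{eq:M3} and
Lemma \ref{le:gap}, this shows that $\Ch^{(k)}(\shm)\cap U=\emptyset$.
This contradicts $V\cap U\ne\emptyset$.
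\end{proof}

\begin{corollary}\label{co:module}
Let $\shm$ be a coherent $\shd_X$-module and let $F=\Sol(\shm)$. Then
\begin{align*}
\Ss^{(k)}(F)&=\Ch(\shm)_{[k]}&&\text{for $k\le n$,}\\
\Ss^{(k)}(F)&=\bigcup_{i}\Ch\bigl(\ext^i_{\shd_X}(\shm,\shd_X)\bigr)^{[k-i]}
&&\text{for $k>n$.}
\end{align*}
For each $p\in\Ch(\shm)$, the integers $k$ with $p\in\Ss^{(k)}(F)$ form an interval
containing $n$. If $\shm$ is holonomic, with characteristic components
$T^*_{Y_\alpha}X$, then $\Ss^{(k)}(F)$ is the union of those with
$\dim Y_\alpha\ge|k-n|$.
\end{corollary}

\begin{proof}
For $k\le n$, Theorem \ref{th:main} and \eqref{eq:KMS} give
\[
\Ch(\shm)_{[k]}\subset\Ss^{(k)}(F)\subset\Ss_k(F)=\Ch(\shm)_{[k]}.
\]
For $k>n$, the first union in $\Ch^{(k)}(\shm)$ is empty. The sets thus increase up
to $k=n$, where they equal $\Ch(\shm)$, and decrease afterwards. If $\shm$ is
holonomic, only $\ext^n$ occurs, and its characteristic variety is $\Ch(\shm)$.
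\end{proof}

Theorem \ref{th:main} and Lemma \ref{le:lens} give the following at once.
No assumption is made on the degrees other than $k$.

\begin{corollary}\label{co:morse}
Let $\shm\in\Dcoh$, $F=\Sol(\shm)$ and $k\in\Z$.

{\rm(i)} Let $\psi\colon X\to\R$ be of class $C^1$ and let $a<b$. Assume that
$\psi^{-1}([a,b])$ is compact and that $d\psi(x)\notin\Ch^{(k)}(\shm)$ on this set.
Then the restriction
\[
H^j(\{\psi<b\};F)\to H^j(\{\psi<a\};F)
\]
is surjective for $j=k-1$ and injective for $j=k$.

{\rm(ii)} For every real submanifold $S$ of $X$, one has
$\Supp H^k(\mu_SF)\subset\Ch^{(k)}(\shm)$.
\end{corollary}

\begin{example}\label{ex:operator}
Let $X$ be a connected complexification of a real analytic manifold $M$, and let
$\shc_M$ be the sheaf of microfunctions, locally equal to $\mu_M(\sho_X)[n]$.
Let $P$ be a non-zero differential operator whose principal symbol is a product
$a(x)q(x,\xi)$ of holomorphic functions, and set $\shm=\shd_X/\shd_XP$.
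Then $\shm^*\simeq(\shd_X/P\shd_X)[-1]$. So $\Ch^{(n+1)}(\shm)$ is the union of the
characteristic components that project onto $X$, and it lies in $q^{-1}(0)$.
By Corollary \ref{co:morse}\,(ii),
\[
P\colon\shc_{M,p}\to\shc_{M,p}\quad
\text{is surjective for all $p\in T^*_MX$ with $q(p)\ne0$.}
\]
This includes the covectors $p$ conormal to the complex hypersurface $a^{-1}(0)$.
\end{example}

\begin{example}\label{ex:ideal}
Let $X=\C^n$, let $2\le r\le n$ and set $V=\{\zeta_1=\dots=\zeta_r=0\}$.

(i) The modules $\shd_X$ and $\mathscr I=\sum_{i\le r}\shd_X\partial_i$ are both
torsion free, with characteristic variety $T^*X$ of multiplicity one.
By the Koszul resolution, the cohomology modules of $\mathscr I^*$ are $\shd_X$ in
degree $0$ and $\shd_X/\sum_{i\le r}\partial_i\shd_X$ in degree $r-1$.
For $n<k<n+r$ we get $\Ss^{(k)}(\Sol(\mathscr I))=V$, whereas
$\Ss^{(k)}(\Sol(\shd_X))=\emptyset$.

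(ii) Let $\shm=(\sum_{i\le r}\partial_i\shd_X)^*$. Its cohomology modules are
$H^0\shm=\shd_X$ and $H^{r-1}\shm=\shd_X/\mathscr I$. Then
\[
\Ss^{(n+1)}(\Sol(\shm))=\emptyset,\qquad
\Ss^{(n+1)}\bigl(\Sol(H^{r-1}\shm)[r-1]\bigr)=V .
\]
So the contributions of different cohomology modules can cancel.
\end{example}

\begin{remark}
Theorem \ref{th:main} becomes false if the closure is omitted from the definition of
$\Ss^{(k)}$. Let $Y=\{z_1^2+z_2^2+z_3^2=0\}\subset\C^3$ and
$\shm=\sho_X(*Y)/\sho_X$, so that $F=\C_Y[-1]$. The set $\Ss^{(1)}(F)=T^*_YX$
contains non-zero covectors at the origin. But $H^1_\phi(F)_0\ne0$ requires
$\phi|_Y$ to have a local minimum at $0$. This forces $d\phi(0)=0$, because the
complex lines contained in $Y$ span $\C^3$.
\end{remark}

\end{document}
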